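\documentclass{article}

\usepackage{epigraph}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{proposition}[prop]{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}
\newtheorem{example}[prop]{Example}
\newtheorem{question}[prop]{Question}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Pluri-cotangent maps with few sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\epigraph{\itshape Well, less is more, Lucrezia: I am judged.}{---Robert Browning, \textit{Andrea del Sarto}}

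\begin{abstract}
When the $n$-th symmetric power of the cotangent bundle of a projective manifold is globally generated, its sections define the $n$-th pluri-cotangent map. For $n\geqslant 2$ and manifolds of general type of dimension $d\geqslant 2$, we prove that the possible numbers of independent sections are exactly the integers $h\geqslant\binom{n+d-1}{n}+d$. We also classify the surfaces whose pluri-cotangent map is not generically finite. This solves a problem of Polizzi and Roulleau: for every $n\geqslant 2$ there are surfaces with $h<\frac12(n+1)(n+2)$, and on all of them the map is generically finite.
\end{abstract}

\section{Introduction}

Our purpose is to determine how many sections a globally generated symmetric power of the cotangent bundle can have on a variety of general type, and what this number says about the map that the sections define.

For holomorphic $1$-forms on surfaces the picture is classical. At least three forms are needed to generate the cotangent bundle of a surface of general type, and three suffice on a smooth ample divisor in an abelian threefold. The map defined by the $1$-forms on the projectivized cotangent bundle is studied in \cite{Rou}.

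Polizzi and Roulleau \cite{PR} considered the analogous \emph{pluri-cotangent maps} $\psi_n$, defined by the sections of a globally generated $S^n\Omega_X$. A smooth ample divisor in an abelian threefold has $\frac12(n+1)(n+2)$ independent symmetric differentials of degree $n$, and its maps $\psi_n$ have positive dimensional fibres. For $n\geqslant 3$ they proved that $\psi_n$ is generically finite as soon as there are more sections than this. They asked whether a surface of general type can have fewer, and how $\psi_n$ behaves if it does.

We answer both parts of this question. For $n\geqslant 2$ the least possible number of sections on a surface is $n+3$, which is linear rather than quadratic in $n$. In dimension $d\geqslant 2$ it is $\rk\, S^n\Omega_X+d$. This value and every larger one occur on simply connected manifolds with ample cotangent bundle. Moreover, on a surface $\psi_n$ is generically finite unless the surface is a smooth ample divisor in an abelian threefold, or a free quotient of such a divisor by a group of homotheties. In these exceptional cases the number of sections is exactly $\frac12(n+1)(n+2)$.

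The construction of the examples has three steps. We first find a manifold with a single symmetric differential of degree $n$, up to scalars, and none of smaller positive degree. We then take a product of $h$ copies of it, on which there are exactly $h$ such differentials. Finally we cut the product by hypersurfaces of rapidly increasing degrees. This creates no new differential of degree at most $n$, and the given ones generate once the dimension is small enough. The differentials in the first step are of the kind found by Brotbek \cite{Bro}. The idea of cutting down a product comes from Bogomolov's construction of varieties with ample cotangent bundle, see \cite{Deb05}.

Here is the plan of the paper.

In section \ref{maps} we fix the notation, state the problem, and prove the lower bound on the number of sections.

In section \ref{few} we construct the examples. The same method shows that the degree of the symmetric differential in the theorem of Brunebarbe, Klingler and Totaro \cite{BKT} cannot be bounded, even for surfaces and representations of rank two.

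In section \ref{degenerate} we classify the surfaces whose pluri-cotangent map is not generically finite.

\section{Symmetric differentials and pluri-cotangent maps}
\label{maps}

\begin{notation}
We work over $\C$, and manifolds are connected. For a vector bundle $E$ on $X$, we write $\pi\colon\pp(E)\to X$ for the bundle of rank one quotients. Thus the points of $\pp(\Omega_X)$ are the tangent directions of $X$. A \emph{symmetric differential} of degree $n$ is a section of $S^n\Omega_X$. We also view it as a function on the total space of $T_X$, homogeneous of degree $n$ on the fibres. We set
\[
\sigma_n(d):=\binom{n+d-1}{n},
\]
which is the rank of $S^n\Omega_X$ when $\dim X=d$. A morphism is called generically finite if it is generically finite onto its image.
\end{notation}

\begin{definition}
Let $X$ be a projective manifold such that $S^n\Omega_X$ is globally generated. Its \emph{$n$-th pluri-cotangent map} is the morphism
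\[
\psi_n\colon \pp(\Omega_X)\longrightarrow \pp\big(H^0(X,S^n\Omega_X)\big)
\]
given by the complete linear system $|\oo_{\pp(\Omega_X)}(n)|$.
\end{definition}

\begin{remark}
\label{basic}
Global generation of $S^n\Omega_X$ has the following consequences.
\begin{enumerate}
\item On each fibre of $\pi$, the map $\psi_n$ is the $n$-th Veronese embedding.
\item $X$ contains no rational curve, since a globally generated bundle on $\pp^1$ has no nonzero map to $\oo(-2n)$. So if $X$ is a surface of general type, then $X$ is minimal and $K_X$ is ample.
\end{enumerate}
\end{remark}

The following is \cite[Section 5, Open Problem 1].

\begin{question}
\label{problem}
Is there a minimal surface of general type $X$ such that, for some $n$, the bundle $S^n\Omega_X$ is globally generated and
\[
h^0(X,S^n\Omega_X)<\tfrac12(n+1)(n+2)\ ?
\]
If so, how does $\psi_n$ behave?
\end{question}

We begin with a lower bound which holds for all vector bundles with big determinant.

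\begin{proposition}
\label{lower}
Let $E$ be a vector bundle of rank $r\geqslant 2$ on a projective manifold $X$, with $\det E$ big. If $n\geqslant 2$ and $S^nE$ is globally generated, then
\[
h^0(X,S^nE)\geqslant \sigma_n(r)+\dim X .
\]
\end{proposition}

\begin{proof}
Consider $p\colon\pp(S^nE)\to X$, with tautological class $\zeta$. The discriminant of forms of degree $n$ in $r$ variables is a nonzero $SL_r$-invariant of degree $m=r(n-1)^{r-1}>0$. It gives an inclusion
\[
(\det E)^{\otimes k}\hookrightarrow S^m(S^nE),\qquad k=mn/r .
\]
Hence $m\zeta-k\,p^*c_1(E)$ is effective.

The class $\zeta$ is nef and $p$-ample, so $\zeta+p^*H$ is ample for every ample $\mathbb{Q}$-divisor $H$ on $X$. By Kodaira's lemma, $\zeta+k\,p^*c_1(E)$ is big. Adding the two classes, we see that $(m+1)\zeta$ is big. Therefore the morphism defined by $|\zeta|$ is generically finite, and
\[
h^0(X,S^nE)-1\geqslant\dim\pp(S^nE)=\dim X+\sigma_n(r)-1 . \qedhere
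\]
\end{proof}

\section{Varieties with few symmetric differentials}
\label{few}

We now show that, for cotangent bundles, Proposition \ref{lower} is the only restriction.

\subsection{Complete intersections}

The first part of the next lemma is a case of the vanishing theorem of Br\"uckmann and Rackwitz \cite{BR}. The second part follows Brotbek's method of computing symmetric differentials from the equations \cite{Bro}. We give the proof because we need the exact dimension.

\begin{lemma}
\label{blocks}
\begin{enumerate}
\item Let $Z\subset\pp^{2k}$ be a smooth complete intersection of $k\geqslant 2$ hypersurfaces of the same degree. Then $H^0(Z,S^m\Omega_Z)=0$ for $0<m<k$.
\item Let $n\geqslant 2$, and let $\lambda_0,\dots,\lambda_{2n}$ be distinct nonzero complex numbers. The equations
\[
\sum_{i=0}^{2n}\lambda_i^{\,j}\,x_i^{2n+1}=0,\qquad j=1,\dots,n,
\]
define a smooth simply connected $n$-fold $F_n\subset\pp^{2n}$, and
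\[
h^0(F_n,S^n\Omega_{F_n})=1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ be the equations of $Z$, of degree $e$. Define a vector bundle $\widetilde\Omega$ by
\[
0\to\oo_Z(-e)^{\oplus k}\xrightarrow{\ (\partial f_j/\partial x_i)\ }\oo_Z(-1)^{\oplus 2k+1}\to\widetilde\Omega\to 0 .
\]
The Euler sequence gives $0\to\Omega_Z\to\widetilde\Omega\to\oo_Z\to0$, and therefore, for $m\geqslant1$,
\begin{equation}
\label{euler}
0\to S^m\Omega_Z\to S^m\widetilde\Omega\to S^{m-1}\widetilde\Omega\to0 .
\end{equation}
For $1\leqslant m\leqslant k$ we have the Koszul resolution
\[
0\to C_m\to\dots\to C_1\to C_0\to S^m\widetilde\Omega\to0,
\]
where
\[
C_j={\textstyle\bigwedge^j}\big(\oo_Z(-e)^{\oplus k}\big)\otimes S^{m-j}\big(\oo_Z(-1)^{\oplus 2k+1}\big).
\]
Each $C_j$ is a sum of line bundles $\oo_Z(t)$ with $t<0$, so $H^i(Z,C_j)=0$ for $i<k$. It follows that $H^0(Z,S^m\widetilde\Omega)=0$ for $0<m<k$, which proves (1).

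For $m=k$, the same vanishing and (\ref{euler}) give
\[
H^0(Z,S^k\Omega_Z)=H^0(Z,S^k\widetilde\Omega)\cong\ker\big(H^k(Z,C_k)\to H^k(Z,C_{k-1})\big).
\]
Here $C_k=\oo_Z(-ke)$, and the components of $C_k\to C_{k-1}$ are the polynomials $\pm\partial f_j/\partial x_i$. Since $K_Z=\oo_Z(ke-2k-1)$ and $Z$ is projectively normal, Serre duality identifies the dual of this kernel with the part of degree $2ke-2k-1$ of the ring
\[
R=\C[x_0,\dots,x_{2k}]\big/\big(f_j,\ \partial f_j/\partial x_i\big)_{i,j}.
\]

Now consider the equations in (2). All the maximal minors of the matrix $(\lambda_i^{\,j})$ are nonzero. So a nonzero solution has at least $n+1$ nonzero coordinates, and the Jacobian matrix has rank $n$ there. Hence $F_n$ is a smooth complete intersection, simply connected by the Lefschetz theorem. We have $k=n$, $e=2n+1$, and
\[
R=\C[x_0,\dots,x_{2n}]/(x_0^{2n},\dots,x_{2n}^{2n}),\qquad 2ke-2k-1=(2n+1)(2n-1).
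\]
In this degree $R$ is one dimensional, spanned by $(x_0\cdots x_{2n})^{2n-1}$.
\end{proof}

To make the cotangent bundles of our examples ample we use the theorem of Brotbek--Darondeau \cite{BD} and Xie \cite{Xie}, in the following form: for every $k$ there is a degree $e$ such that the intersection of $k$ general hypersurfaces of degree $e$ in $\pp^{2k}$ has ample cotangent bundle.

\begin{notation}
For $k\geqslant2$, we fix such a complete intersection $V_k\subset\pp^{2k}$. It is a simply connected $k$-fold with ample cotangent bundle. By Lemma \ref{blocks} it has no nonzero symmetric differential of degree $m$ for $0<m<k$.
\end{notation}

\subsection{Cutting by ample divisors}

The following lemma is a standard consequence of Serre vanishing.

\begin{lemma}
\label{lefschetz}
Let $W$ be a projective manifold of dimension at least $3$, let $H$ be an ample divisor, and let $M\geqslant1$. For $t\gg0$ and every smooth $Z\in|tH|$, the restriction
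\[
H^0(W,S^m\Omega_W)\to H^0(Z,S^m\Omega_Z)
\]
is an isomorphism for $1\leqslant m\leqslant M$.
\end{lemma}

\begin{proof}
By Serre duality and Serre vanishing, for $t\gg0$ we have
\[
H^i(W,S^m\Omega_W(-aZ))=0\qquad\text{for } i\leqslant2,\quad 0\leqslant m\leqslant M,\quad a=1,2 .
\]
Let $1\leqslant m\leqslant M$. Then $H^0(W,S^m\Omega_W)\cong H^0(Z,S^m\Omega_W|_Z)$, and the bundle $S^{m-1}\Omega_W(-Z)|_Z$ has vanishing $H^0$ and $H^1$. We conclude by the exact sequence
\[
0\to S^{m-1}\Omega_W(-Z)|_Z\to S^m\Omega_W|_Z\to S^m\Omega_Z\to0 . \qedhere
\]
\end{proof}

\begin{notation}
For a manifold $W$ of dimension $N\geqslant d$, let $G_d(W)$ be the variety of $d$-dimensional subspaces of its tangent spaces. Let $P_2(W)$ be the variety of pairs of tangent directions at two distinct points. Then
\[
\dim G_d(W)=N+d(N-d),\qquad \dim P_2(W)=4N-2 .
\]
The empty set is considered to have infinite codimension.
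\end{notation}

\begin{lemma}
\label{cut}
Let $W$ be a projective manifold of dimension $N\geqslant d\geqslant2$, and let $M\geqslant 1$. Let $B\subset G_d(W)$ be a closed subset of codimension $>d$, and let $D\subset P_2(W)$ be a closed subset of codimension $\geqslant c$. Then there is a $d$-dimensional projective submanifold $X\subseteq W$ such that:
\begin{enumerate}
\item $H^0(W,S^m\Omega_W)\to H^0(X,S^m\Omega_X)$ is an isomorphism for $1\leqslant m\leqslant M$;
\item $\pi_1(X)\to\pi_1(W)$ is an isomorphism;
\item no tangent space of $X$ belongs to $B$;
\item $D\cap P_2(X)$ has codimension $\geqslant c$ in $P_2(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=d$, then $G_d(W)$ has dimension $d$, so $B$ is empty and we take $X=W$.

Suppose $N>d$. Let $H$ be very ample, take $t\geqslant3$ large enough for Lemma \ref{lefschetz}, and let $Z\in|tH|$ be general. Then $Z$ is smooth, and $\pi_1(Z)\cong\pi_1(W)$ by the Lefschetz theorem.

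Passing through a point and being tangent there to a given $d$-plane imposes $d+1$ independent linear conditions on $|tH|$. A dimension count on the incidence variety gives
\[
\dim\big(B\cap G_d(Z)\big)\leqslant\dim B-(d+1).
\]
Similarly, a point of $P_2(W)$ defines a subscheme of length $4$, which imposes independent conditions on $|tH|$ because $t\geqslant3$. Hence
\[
\dim\big(D\cap P_2(Z)\big)\leqslant\dim D-4 .
\]
In passing from $W$ to $Z$, the dimensions of $G_d$ and $P_2$ also drop by $d+1$ and $4$. So the hypotheses hold for $Z$, $B\cap G_d(Z)$ and $D\cap P_2(Z)$, and the inductive assumption gives $X\subseteq Z$.
\end{proof}

\subsection{The possible numbers of sections}

Combining these lemmas, we obtain our main result.

\begin{theorem}[Number of generating symmetric differentials]
\label{main}
Let $d\geqslant2$, $n\geqslant2$ and $h$ be integers. The following conditions are equivalent:
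\begin{enumerate}
\item there is a $d$-dimensional projective manifold of general type $X$ such that $S^n\Omega_X$ is globally generated and $h^0(X,S^n\Omega_X)=h$;
\item $h\geqslant\sigma_n(d)+d$.
\end{enumerate}
When they hold, $X$ can be chosen simply connected, with $\Omega_X$ ample, with $H^0(X,S^m\Omega_X)=0$ for $0<m<n$, and with $\psi_n$ finite and birational onto its image. If moreover $h\geqslant4d$, then $\psi_n$ can be taken injective.
\end{theorem}

\begin{proof}
Condition (1) implies (2) by Proposition \ref{lower}. Assume (2), write $\sigma=\sigma_n(d)$, and set
\[
F=F_n,\qquad k=\max(2d,n+1),\qquad W=F^h\times V_k .
\]
Let $\omega$ be a nonzero symmetric differential of degree $n$ on $F$, and let $\omega_1,\dots,\omega_h$ be its pull-backs from the first $h$ factors. The manifold $W$ is simply connected. By Lemma \ref{blocks} and the K\"unneth formula, $H^0(W,S^m\Omega_W)=0$ for $0<m<n$, and $\omega_1,\dots,\omega_h$ is a basis of $H^0(W,S^n\Omega_W)$.

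We define three closed subsets:
\begin{itemize}
\item $B'\subset G_d(W)$ consists of the $d$-planes $\Lambda$ such that the forms $\omega_i|_\Lambda$ do not span $S^n\Lambda^*$;
\item $B''\subset G_d(W)$ consists of the $d$-planes whose projection to $T_{V_k}$ is not injective;
\item $D\subset P_2(W)$ consists of the pairs $([v],[v'])$ such that the vectors $(\omega_i(v))_i$ and $(\omega_i(v'))_i$ of $\C^h$ are linearly dependent.
\end{itemize}
We claim that $B'$ and $B''$ have codimension $>d$, and that $D$ has codimension $\geqslant h-1$.

The codimensions of $B'$ and $B''$ can be estimated in the total space
\[
\Hom(\C^d,T_W)=\Hom(\C^d,T_F)^h\times\Hom(\C^d,T_{V_k}),
\]
whose open subset of injective maps is a $GL_d$-bundle over $G_d(W)$.

Fix a nonzero linear form $\mu$ on $S^n(\C^d)^*$. The function $u\mapsto\mu(u^*\omega)$ on the irreducible variety $\Hom(\C^d,T_F)$ is not identically zero. Indeed, take $v\in T_F$ with $\omega(v)\neq0$ and $u=\ell\otimes v$ with $\ell\in(\C^d)^*$. Then $u^*\omega=\omega(v)\ell^n$, and the $n$-th powers span $S^n(\C^d)^*$. The $h$ equations $\mu(u^*\omega_i)=0$ involve different factors of the product, so they define a subset of codimension $h$. As $[\mu]$ varies in $\pp^{\sigma-1}$, we obtain
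\[
\operatorname{codim}B'\geqslant h-(\sigma-1)\geqslant d+1 .
\]

The non-injective linear maps $\C^d\to\C^k$ have codimension $k-d+1$, so $\operatorname{codim}B''\geqslant d+1$.

For $D$, note that $\omega\colon T_F\to\C$ is a nonconstant function on an irreducible variety. Hence every fibre of $\Psi=(\omega_1,\dots,\omega_h)\colon T_W\to\C^h$ has codimension $h$. The linearly dependent pairs form a subvariety of codimension $h-1$ in $\C^h\times\C^h$. Its preimage under $\Psi\times\Psi$ therefore has codimension $h-1$, and the claim is proved.

Let $X\subset W$ be given by Lemma \ref{cut}, with $M=n$, $B=B'\cup B''$ and $c=h-1$. It is simply connected and has no nonzero symmetric differential of degree $m$ for $0<m<n$. The restrictions of the $\omega_i$ form a basis of $H^0(X,S^n\Omega_X)$. They generate $S^n\Omega_X$, because the tangent spaces of $X$ avoid $B'$.

Since the tangent spaces avoid $B''$, the projection $q\colon X\to V_k$ is unramified, hence finite. So $\Omega_X$ is a quotient of the ample bundle $q^*\Omega_{V_k}$, and is ample. In particular $X$ is of general type and $\psi_n$ is finite.

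Finally, $\psi_n$ is injective on each fibre of $\pp(\Omega_X)\to X$. So two distinct points with the same image form a pair in $D\cap P_2(X)$, and
\[
\dim\big(D\cap P_2(X)\big)\leqslant(4d-2)-(h-1)=4d-1-h .
\]
We have $\sigma\geqslant d+1$, so $h\geqslant2d+1$, and this dimension is smaller than $2d-1=\dim\pp(\Omega_X)$. Thus $\psi_n$ is birational onto its image. If $h\geqslant4d$ there are no such pairs at all.
\end{proof}

\begin{remark}
For surfaces the possible values are the integers $h\geqslant n+3$. Since
\[
n+3<\tfrac12(n+1)(n+2)\qquad\text{for } n\geqslant2,
\]
the first part of Question \ref{problem} has a positive answer for every $n\geqslant2$. For $n=1$ the answer is negative, because a rank two bundle generated by two sections is trivial.
\end{remark}

\begin{example}
In the smallest case, $F_2$ is the intersection of two diagonal quintics in $\pp^4$. We obtain a simply connected surface $X\subset(F_2)^5\times V_4$ such that $S^2\Omega_X$ is globally generated and $h^0(X,S^2\Omega_X)=5$. The map $\psi_2$ is finite and birational onto a hypersurface of $\pp^4$.
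\end{example}

\subsection{Fundamental groups}

By \cite[Theorem 0.1]{BKT}, a projective manifold has a nonzero symmetric differential if its fundamental group has a linear representation with infinite image. For a non-rigid complex representation of rank $r$, a theorem of Arapura provides such a differential in degree at most $r$, see \cite[Theorem 4.1]{BKT}. In general there is no bound in terms of the rank and the dimension.

\begin{theorem}
\label{unbounded}
For all $d\geqslant2$ and $M\geqslant1$ there is a $d$-dimensional projective manifold $X$ with ample cotangent bundle, such that $\pi_1(X)$ is isomorphic to an infinite subgroup of $SL_2(\R)$ and $H^0(X,S^m\Omega_X)=0$ for $1\leqslant m\leqslant M$.
\end{theorem}

\begin{proof}
Take a totally real number field of degree $s>M$, and a quaternion division algebra over it which is split at every real place. Let $\Gamma$ be a torsion free subgroup of finite index in the group of units of norm one of an order. It is an irreducible cocompact lattice in $SL_2(\R)^s$. Its projection to one factor is injective, and its projection to any $s-1$ factors is dense. The quotient $Q=\Gamma\backslash\mathbb{H}^s$ of the product of upper half planes is a projective manifold.

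We recall the classical argument showing that $H^0(Q,S^m\Omega_Q)=0$ for $0<m<s$. The bundle $S^m\Omega_Q$ splits into line bundles, so it suffices to consider a $\Gamma$-invariant differential $f\,dz_1^{a_1}\cdots dz_s^{a_s}$ with $\sum a_i=m$. Some exponent $a_j$ is zero. The function
\[
\phi=|f|\prod_i(\mathrm{Im}\,z_i)^{a_i}
\]
descends to $Q$, and so attains its maximum. By the maximum principle, it is constant on the copy of the $j$-th half plane through a maximum point. The image of this half plane is dense in $Q$, so $\phi$ is constant. If $f\neq0$, then $\sum a_i\log\mathrm{Im}\,z_i$ is pluriharmonic, which is impossible for $m>0$.

Now apply Lemma \ref{cut} to $W=Q\times V_k$ with $k=\max(2d,M+1)$. Take $D=\emptyset$, and let $B$ be the set of $d$-planes which do not inject into $T_{V_k}$. The resulting $X$ has fundamental group $\Gamma$ and no nonzero symmetric differential of degree $1,\dots,M$. Its cotangent bundle is ample, as in the proof of Theorem \ref{main}.
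\end{proof}

\section{Degenerate pluri-cotangent maps}
\label{degenerate}

We turn to the second part of Question \ref{problem}. We first treat an arbitrary rank two bundle on a surface, and then specialize to the cotangent bundle.

\begin{remark}
\label{numbers}
Let $E$ be a rank two bundle on a smooth projective surface $X$, with Chern classes $c_1$ and $c_2$, and let $\xi$ be the tautological class of $\pp(E)$. For divisors $L,L'$ on $X$ we have
\[
\xi^3=c_1^2-c_2,\qquad \xi^2\cdot\pi^*L=c_1\cdot L,\qquad \xi\cdot\pi^*L\cdot\pi^*L'=L\cdot L' .
\]
So if $S^nE$ is globally generated, the morphism defined by $|n\xi|$ fails to be generically finite exactly when $c_1^2=c_2$.
\end{remark}

\begin{proposition}
\label{plane}
Let $E$ be a rank two bundle on a smooth projective surface $X$. Suppose that $\det E$ is ample, that $S^nE$ is globally generated for some $n\geqslant1$, and that $c_1^2=c_2$. Then there is a line bundle $\tau$ with $\tau^{\otimes n}\cong\oo_X$ such that $E\otimes\tau$ is globally generated and $h^0(X,E\otimes\tau)=3$. Moreover
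\[
h^0(X,S^nE)=\tfrac12(n+1)(n+2),
\]
and the morphism $\psi$ defined by $|n\xi|$ maps $\pp(E)$ onto the $n$-th Veronese surface.
\end{proposition}

\begin{proof}
Write $P=\pp(E)$. As $\xi^3=0$ and $\xi^2\cdot\pi^*c_1>0$, the image of $\psi$ is a surface. Let $g\colon P\to S$ be the fibration in the Stein factorization of $\psi$. Then $S$ is a normal projective surface, and $\oo_P(n)=g^*\mathcal{A}$ for an ample line bundle $\mathcal{A}$. Since $\psi$ embeds each fibre of $\pi$, so does $g$. We obtain smooth rational curves
\[
C_x=g(\pi^{-1}(x))\subset S,\qquad x\in X .
\]
We prove in four steps that $S$ is a plane and that the curves $C_x$ are lines.

\emph{Step 1: no point of $S$ lies on all the curves $C_x$.} Otherwise $g$ contracts to a point a prime divisor $\Delta$ which dominates $X$. Write $\Delta\equiv a\xi+\pi^*L$, with $a>0$. The class $\xi$ is numerically trivial on $\Delta$, so
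\[
0=\xi^2\cdot\Delta=c_1\cdot L,\qquad 0=\xi\cdot\pi^*c_1\cdot\Delta=a\,c_1^2+c_1\cdot L .
\]
This contradicts $c_1^2>0$. As $S$ has finitely many singular points, $C_x$ is contained in the smooth locus $S_{\rm reg}$ for all $x$ in a dense open set $U\subseteq X$.

\emph{Step 2: $S$ is rational.} The curve $C_x$ determines the linear span of $\psi(\pi^{-1}(x))$. So it determines the image of $x$ under the map to a Grassmannian defined by $H^0(X,S^nE)\otimes\oo_X\twoheadrightarrow S^nE$. This map is finite, because the Pl\"ucker bundle pulls back to a positive power of $\det E$ (cf.\ \cite[Section 3]{MU}). Hence $x\mapsto C_x$ is finite-to-one.

Take $x\in U$ and $s\in C_x$. Every component of $g^{-1}(s)$ has positive dimension, and $\pi$ is injective on $g^{-1}(s)$. So $s\in C_{x'}$ for infinitely many $x'\in U$, and we can choose $x'$ with $C_{x'}\neq C_x$. On a resolution of $S$ these two curves are algebraically equivalent, and $C_x^2=C_x\cdot C_{x'}>0$. A smooth projective surface containing a smooth rational curve of positive self-intersection is rational.

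\emph{Step 3: $S$ is smooth.} The morphism $(\pi,g)$ embeds $P$ as a prime divisor in the normal variety $X\times S$. By Step 2, a dense open subset of $S$ is isomorphic to an open subset of $\mathbb{A}^2$. Therefore the class group of $X\times S$ is generated by pull-backs from the two factors, and
\[
P\sim \mathrm{pr}_1^*L+\mathrm{pr}_2^*C
\]
for Weil divisors $L$ on $X$ and $C$ on $S$. Restricting to $\{x\}\times S_{\rm reg}$ gives $C\sim C_x$ for every $x$. For $x\in U$ the divisor $C_x$ is Cartier, so $P$ is a Cartier divisor. Since $P$ is smooth, $X\times S$ is smooth along $P$. As $g$ is surjective, $S$ is smooth.

\emph{Step 4: $S\cong\pp^2$ and the $C_x$ are lines.} Let $N$ be a divisor on $S$ with $N\cdot C=0$. Then $g^*N$ has degree zero on the fibres of $\pi$, so $g^*N\sim\pi^*L'$ for a divisor $L'$ on $X$. The product of three classes pulled back from $S$ vanishes. Hence
\[
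c_1\cdot L'=\xi^2\cdot g^*N=0,\qquad (L')^2=\xi\cdot(g^*N)^2=0 .
\]
By the Hodge index theorem $L'\equiv0$, and so $N\equiv0$. Thus $S$ is a smooth rational surface of Picard number one, that is, $S\cong\pp^2$.

The smooth rational curves $C_x$ are therefore lines or conics. In the second case $x\mapsto C_x$ would be a nonconstant morphism from $X$ to the variety of smooth conics, which is affine. So they are lines.

It follows that $\mathcal{A}=\oo_{\pp^2}(n)$, and that $g^*\oo_{\pp^2}(1)=\oo_P(1)\otimes\pi^*\tau$ for a line bundle $\tau$ on $X$. Taking $n$-th powers gives $\tau^{\otimes n}\cong\oo_X$. Since $g_*\oo_P=\oo_{\pp^2}$, we have
\[
H^0(X,E\otimes\tau)=H^0(\pp^2,\oo(1)),\qquad H^0(X,S^nE)=H^0(\pp^2,\oo(n)).
\]
The first space generates $E\otimes\tau$, because $g$ maps each fibre of $\pi$ isomorphically onto a line. The second equality shows that $\psi$ is $g$ followed by the $n$-th Veronese embedding.
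\end{proof}

The next lemma is an instance of Debarre's connectedness theorems for abelian varieties \cite{Deb95}. In our situation it has a short direct proof.

\begin{lemma}
\label{embedding}
Let $Y$ be a smooth projective surface with $K_Y$ ample, $\Omega_Y$ globally generated and $h^0(Y,\Omega_Y)=3$. Then the Albanese map $a\colon Y\to A$ embeds $Y$ as an ample divisor.
\end{lemma}

\begin{proof}
The map $a$ is unramified and $A$ is a threefold. The Gauss map $Y\to\pp^2$, $y\mapsto da(T_yY)$, pulls $\oo(1)$ back to $K_Y$, so it is finite. Consider
\[
\delta\colon Y\times Y\to A,\qquad \delta(y,y')=a(y)-a(y').
\]
It is a submersion outside $Y\times_{\pp^2}Y$, which has dimension $2$. In particular it is surjective.

Let $Y\times Y\to A'\to A$ be its Stein factorization. Suppose that $A'\to A$ is ramified along a divisor. Over the general point of that divisor $\delta$ is nowhere a submersion, and the fibres have dimension at least $1$. This gives a critical locus of dimension at least $3$, a contradiction. By purity of the branch locus $A'\to A$ is \'etale, so $A'$ is an abelian variety. Restricting to $Y\times\{y'\}$, we see that a translate of $a$ lifts to $A'$. By the universal property of the Albanese variety, $A'\to A$ has a section, and is therefore an isomorphism.

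So $\delta^{-1}(0)=Y\times_AY$ is connected. The diagonal is open and closed in it, because $a$ is unramified. Hence $a$ is injective, and is an embedding. The effective divisor $Y\subset A$ has $Y^3=K_Y^2>0$, so it is ample.
\end{proof}

We can now list all the degenerate cases.

\begin{theorem}[Surfaces with degenerate pluri-cotangent map]
\label{classification}
Let $X$ be a smooth projective surface of general type such that $S^n\Omega_X$ is globally generated, with $n\geqslant1$. The following conditions are equivalent:
\begin{enumerate}
\item $\psi_n$ is not generically finite;
\item $c_1^2(X)=c_2(X)$;
\item $X\cong Y/G$, where $Y$ is a smooth ample divisor in an abelian threefold $A$, and $G$ is a cyclic group of order dividing $n$ which acts on the variety $A$ with scalar linear parts, preserves $Y$, and acts freely on $Y$.
\end{enumerate}
When they hold, $h^0(X,S^n\Omega_X)=\frac12(n+1)(n+2)$ and the image of $\psi_n$ is the $n$-th Veronese surface.

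In particular, $\psi_n$ is generically finite whenever $h^0(X,S^n\Omega_X)\neq\frac12(n+1)(n+2)$.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Remark \ref{numbers}. A smooth divisor $Y$ in an abelian threefold has $c_1^2(Y)=c_2(Y)=Y^3$, so (3) implies (2).

Assume (2). By Remark \ref{basic} the bundle $K_X$ is ample, so Proposition \ref{plane} applies to $\Omega_X$. It gives the number of sections and the image of $\psi_n$, together with a line bundle $\tau$ whose order $k$ divides $n$.

Let $Y\to X$ be the connected \'etale cyclic cover of degree $k$ defined by $\tau$, and let $G$ be its Galois group. Then $\Omega_Y$ is the pull-back of $\Omega_X\otimes\tau$, so it is globally generated. Also $K_Y$ is ample and $c_1^2(Y)=c_2(Y)$. Proposition \ref{plane}, applied to $\Omega_Y$ with $n=1$, gives $h^0(Y,\Omega_Y)=3$. By Lemma \ref{embedding}, $Y$ is a smooth ample divisor in $A=\mathrm{Alb}(Y)$, and the action of $G$ extends to $A$.

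The eigenspace decomposition for $G$ is
\[
H^0(A,\Omega_A)=H^0(Y,\Omega_Y)=\bigoplus_{j\in\mathbb{Z}/k}H^0(X,\Omega_X\otimes\tau^{\otimes j}).
\]
The summand with $j=1$ has dimension $3$, so it is the whole space. Hence the linear parts of the elements of $G$ are scalar, and (3) holds.
\end{proof}

Theorems \ref{main} and \ref{classification} together answer Question \ref{problem}.

\begin{remark}
In \cite[Section 5, Open Problem 2]{PR} it is asked whether singular Albanese images lead to new surfaces with non generically finite pluri-cotangent maps. By Theorem \ref{classification} they do not, as long as $S^n\Omega_X$ is globally generated: every such surface has a cyclic \'etale cover which is embedded by its Albanese map.
\end{remark}

\begin{remark}
The group $G$ constructed in the proof acts on $H^0(A,\Omega_A)$ through a faithful character. If a generator acts by $\epsilon$, its trace $3(\epsilon+\bar\epsilon)$ on $H^1(A,\mathbb{Z})$ is an integer, so $k\in\{1,2,3,4,6\}$. Each of these orders occurs. Let the $k$-th roots of unity act diagonally on the cube $A$ of a suitable elliptic curve, and take for $Y$ the preimage of a general very ample divisor on $A/G$. It avoids the finitely many points with nontrivial stabilizer.
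\end{remark}

Our classification uses that $X$ is a surface, while Theorem \ref{main} holds in every dimension. Comparing with the number of monomials of degree $n$ in the $1$-forms of an abelian variety of dimension $d+1$, we are led to the following question.

\begin{question}
Let $X$ be a projective manifold of general type of dimension $d\geqslant3$. Suppose that $S^n\Omega_X$ is globally generated and that $h^0(X,S^n\Omega_X)<\binom{n+d}{d}$. Is $\psi_n$ generically finite?
\end{question}

\end{document}
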